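\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\Oi}{\mathcal{O}}
\newcommand{\Ei}{\mathcal{E}}
\newcommand{\Gi}{\mathcal{G}}
\newcommand{\Vi}{\mathcal{V}}
\newcommand{\Li}{\mathcal{L}}
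\newcommand{\Zi}{\mathcal{Z}}
\newcommand{\rad}{\varrho}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of confinement for the subcritically biased random walk among Bernoulli obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Fukushima, Sun and Xu proved that a random walk on $\Z^d$ ($d\ge2$) with a subcritical bias, conditioned to survive among Bernoulli obstacles up to time $N$, asymptotically fills a deterministic ball whose radius is of order $N^{1/(d+2)}$. They also found the large deviations of the unbiased endpoint from that scale up to $o(N^{d/(d+2)})$. We give a short proof of both theorems. It uses neither path switching nor any earlier localization result for the model. Apart from textbook facts, the only input is the quantitative Faber--Krahn inequality.
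\end{abstract}

\section{Introduction}
\subsection{Model and main results}
Fix $d\ge2$ and $p\in(0,1)$. Under $\P$, each site of $\Z^d$ belongs to the obstacle set $\Oi$ with probability $1-p$, independently of the other sites. Under $\bP$, $S=(S_n)_{n\ge0}$ is a simple symmetric random walk started at $0$. The corresponding expectations are $\E$ and $\bE$, and $\E[X:A]$ means $\E[X1_A]$. We write $\tau_A=\min\{n\ge0\colon S_n\in A\}$, $\tau_x=\tau_{\{x\}}$ and $S_{[0,N]}=\{S_0,\dots,S_N\}$.

\begin{definition}
For $h\in\R^d$, the annealed law with bias $h$ is the following law of the pair $(S,\Oi)$:
\[
\mu_N^h(\cdot)=\frac{\E\otimes\bE[e^{\langle h,S_N\rangle}\colon\tau_\Oi>N,\ (S,\Oi)\in\cdot\,]}{\E\otimes\bE[e^{\langle h,S_N\rangle}\colon\tau_\Oi>N]}.
\]
We abbreviate $\mu_N=\mu_N^0$.
\end{definition}

Let $\bB(x;r)\subset\R^d$ be the closed Euclidean ball and $B(x;r)=\bB(x;r)\cap\Z^d$. Let $\blam_{\bOm}$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ in the interior of $\bOm\subset\R^d$, and put $\nu=\log(1/p)$. The Faber--Krahn inequality and scaling show that
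\begin{equation}\label{eq:var}
\Phi_N=\inf_{\bOm}\{N\blam_{\bOm}+\nu\vol(\bOm)\}=\Phi_1N^{\frac d{d+2}}
\end{equation}
is attained by balls of radius $\rad_N=\rad_1N^{1/(d+2)}$, where $\rad_1=\rad_1(d,p)$.

\begin{definition}
Let $q(x)=\P\otimes\bP(\tau_x<\tau_\Oi)$, and let $[x]$ be the coordinatewise integer part of $x\in\R^d$. The annealed Lyapunov norm and its dual are
\[
\beta(x)=-\lim_{n\to\infty}\frac1n\log q([nx]),\qquad
\beta^*(h)=\sup\{\langle h,x\rangle\colon\beta(x)=1\}.
\]
Distances in the norm $\beta$ are denoted by $\dist_\beta$.
\end{definition}

We prove the following two theorems, which are the main results of Ding, Fukushima, Sun and Xu~\cite{DFSX20b}. Whenever we prescribe $S_n=x$, we make the necessary assumption that $|x|_1$ and $n$ have the same parity.

\begin{theorem}\label{thm:LDP}
Let $d\ge2$ and $x\in\R^d$. The following hold as $N\to\infty$.
\begin{enumerate}
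\item If $\rad_N\ll\varphi(N)\ll\rad_N^d$, then
$\mu_N(S_N=[\varphi(N)x])=\exp\{-(\beta(x)+o(1))\varphi(N)\}$.
\item $\mu_N(S_N=[\rad_Nx])=\exp\{-(\dist_\beta(x,\bB(0;2))+o(1))\rad_N\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:confine}
Let $d\ge2$, $h\ne0$, $\beta^*(h)<1$ and $\be_h=h/|h|$. For every $\epsilon>0$,
\begin{equation}\label{eq:confine}
\lim_{N\to\infty}\mu_N^h\bigl(B(\rad_N\be_h;(1-\epsilon)\rad_N)\subset S_{[0,N]}\subset B(\rad_N\be_h;(1+\epsilon)\rad_N)\bigr)=1.
\end{equation}
Moreover, $S_N/\rad_N\to2\be_h$ in $\mu_N^h$-probability.
\end{theorem}

The proof also gives the shape theorem for $h=0$, in which the center is random; see Remark~\ref{rem:unbiased}.

\subsection{Related works}
Donsker and Varadhan~\cite{DV79} showed that $-\log\P\otimes\bP(\tau_\Oi>N)\sim\Phi_N$. For $h=0$, confinement to a ball is due to Sznitman~\cite{Szn91} and Bolthausen~\cite{Bol94} when $d=2$, and to Povel~\cite{Pov99} when $d\ge3$; the papers~\cite{Szn91,Pov99} treat Brownian motion. That the walk fills the ball was proved in~\cite{Bol94} for $d=2$ and in~\cite{BC21,DFSX20a} for $d\ge3$. Sznitman~\cite{Szn95} obtained the large deviations of the endpoint on scales from $\rad_N^d$ to $N$ and located the transition to ballistic behavior at $\beta^*(h)=1$. See~\cite{Flu07} for the lattice and~\cite{IV12} for the critical case.

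The only earlier proof of Theorems~\ref{thm:LDP} and~\ref{thm:confine} that we know is the original one~\cite{DFSX20b}. Besides the quantitative Faber--Krahn inequality, it draws on the unbiased shape theorem and the limit law of its center, the obstacle density lemma of~\cite{DFSX20a}, several lemmas of~\cite{DX18}, the large deviation results of~\cite{Szn95}, and the crossing time estimate of~\cite{KM12}. It then performs a series of path switchings under an auxiliary conditioning. None of these results or constructions is needed below.

Several of our ideas are borrowed, although we prove what we use. Lemma~\ref{lem:almost} compares the boxes of low obstacle density with a level set of the eigenfunction, following Ding and Xu~\cite{DX18} and~\cite{DFSX20b}. Lemma~\ref{lem:remove} adapts the ball clearing argument developed for the \emph{quenched} law in~\cite{DFSX21}: one selects a ball with a fixed proportion of its obstacles away from its boundary, removes the obstacles, and estimates the change of the eigenvalue. We estimate this change by harmonic replacement, in the manner of Alt and Caffarelli~\cite{AC81}. Lemma~\ref{lem:local} consists of IMS localization~\cite{CFKS87} and an Agmon type estimate~\cite{Agm82}. The strategy behind the lower bound is that of~\cite{DFSX20b}, and covering is deduced from vacancy by closing an unvisited site, an idea from~\cite{DFSX20a}. Cutting a long crossing into pieces in disjoint regions is also a familiar device; see for instance~\cite{IV12}. What seems to be new is the slab inequality~\eqref{eq:slab}, which retains the whole cost of survival, and the removal of the bias by H\"older's inequality in Lemma~\ref{lem:holder}.

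\section{Outline of proofs}
The probabilities in Theorem~\ref{thm:LDP} are invisible at the precision of the Donsker--Varadhan asymptotics. We therefore compare everything with one quantity, $\Zi=\E[\theta^N]$, where $\theta$ is the top eigenvalue of the killed walk in a large box. It equals the survival probability up to a power of $N$.

Section~\ref{sec:vacant} concerns the environment alone, tilted by $\theta^N$. We find a ball of radius $(1+o(1))\rad_N$ that essentially determines $\theta^N$, and show that a slightly smaller ball is vacant.

In Section~\ref{sec:lower}, we get the lower bound in Theorem~\ref{thm:LDP} by letting the walk cross the vacant ball and then travel to its target.

In Section~\ref{sec:upper}, we get the upper bound. We cut space into thin parallel slabs, with the normal direction chosen by convex duality. A walk that visits two distant points crosses all the slabs between them. Each step outside these crossings costs a factor $\theta$, and the crossings are too short for the missing factors to matter. The slabs that avoid the ball are independent of it and of each other, so the costs multiply. The resulting bound holds on all scales, and it also controls the diameter of the range.

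In Section~\ref{sec:drift}, we deduce that $\log\int e^{\langle h,S_N\rangle}d\mu_N=2|h|\rad_N+o(\rad_N)$ in the whole subcritical phase. The main term is linear along rays. By H\"older's inequality, events of $\mu_N$-probability $e^{-c\rad_N}$ then remain negligible under $\mu_N^h$, and Theorem~\ref{thm:confine} follows by elementary geometry.

\section{Notation and preliminaries}
Throughout, $N$ is large. The constants $c,C\in(0,\infty)$ depend only on $d$ and $p$ and may differ at each occurrence. We set
\[
\rad=\rad_N,\qquad \rad_\pm=\rad\pm\frac{\rad}{\log N},\qquad w=\frac{\rad}{(\log N)^3},\qquad L=\lfloor\rad^{1/4}\rfloor,
\]
\[
I_N(x)=\dist_\beta(x,\bB(0;2\rad)),\qquad
Z_n(x)=\P\otimes\bP(S_n=x,\tau_\Oi>n),\qquad Z_n=\sum_xZ_n(x).
\]

Let $\Li g(u)=g(u)-\frac1{2d}\sum_{v\sim u}g(v)$ and
\[
\Ei(g)=\langle g,\Li g\rangle=\frac1{2d}\sum_{\{u,v\}}(g(u)-g(v))^2,
\]
where the sum is over the edges of $\Z^d$. We write $\Ei_K$ for the same sum over the edges inside $K$, and $\|\cdot\|$, $\|\cdot\|_K$ for the norms of $\ell^2(\Z^d)$, $\ell^2(K)$. For finite $U\subset\Z^d$, let $\lambda_U$ be the minimum of $\Ei(g)/\|g\|^2$ over $g\neq0$ supported in $U$, with $\lambda_\emptyset=1$. Let $p_n^U$ be the transition kernel of the walk killed outside $U$, and $G_U=\sum_{n\ge0}p_n^U$. By the Perron--Frobenius theorem,
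\begin{equation}\label{eq:SG}
p_n^U(u,v)\le(1-\lambda_U)^n.
\end{equation}

An \emph{$l$-box} is a set $lx+\{0,\dots,l-1\}^d$ with $x\in\Z^d$. Let $\Lambda$ be the cube formed by the $L$-boxes that meet $[-N,N]^d$. Define
\[
D=\Lambda\setminus\Oi,\qquad\lambda=\lambda_D,\qquad\theta=1-\lambda,\qquad
\Zi=\E[\theta^N],\qquad\Q(\cdot)=\Zi^{-1}\E[\theta^N\colon\cdot\,].
\]
If $D\ne\emptyset$, let $f\ge0$ be a principal eigenfunction: $\Li f=\lambda f$ on $D$, $f=0$ off $D$, and $\|f\|=1$. Pairing this equation with $\chi^2f$ gives, for every $\chi\colon\Z^d\to\R$,
\begin{equation}\label{eq:IMS}
\Ei(\chi f)=\lambda\|\chi f\|^2+\frac1{2d}\sum_{\{u,v\}}f(u)f(v)(\chi(u)-\chi(v))^2.
\end{equation}

The following are all the known results that we use.

\medskip\noindent\textbf{Quantitative Faber--Krahn inequality}~\cite[Main Theorem]{BDV15}. If $\bOm\subset\R^d$ is open with volume $V\in(0,\infty)$, then some ball $\bB$ of volume $V$ satisfies
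\begin{equation}\label{eq:FK}
\blam_{\bOm}\ge\blam_{\bB}\bigl(1+cV^{-2}\vol(\bOm\triangle\bB)^2\bigr).
\end{equation}

\noindent\textbf{Poincar\'e inequality.} If $K$ is an $l$-box and $g_K$ is the mean of $g$ on $K$, then $\|g-g_K\|_K^2\le Cl^2\Ei_K(g)$. For nonempty $T\subset K$ we have $|T|g_K^2\le2\|g\|_T^2+2\|g-g_K\|_K^2$, and hence
\begin{equation}\label{eq:poincare}
\|g\|_K^2\le C\frac{|K|}{|T|}\bigl(l^2\Ei_K(g)+\|g\|_T^2\bigr).
\end{equation}

\noindent\textbf{Lyapunov norm.} The function $\beta$ is a norm, and for $x\in\Z^d$,
\begin{equation}\label{eq:beta}
q(x)\le e^{-\beta(x)},\qquad q(x)=e^{-\beta(x)+o(|x|)}\quad(|x|\to\infty).
\end{equation}
These facts follow by subadditivity from $q(x+y)\ge q(x)q(y)$ (the Markov property and the FKG inequality) and $p(p/2d)^{|x|_1}\le q(x)\le p^{|x|_1}$; see~\cite{Szn98,Flu07}.

\medskip\noindent\textbf{Random walk estimates.} We have $\bP(S_n=0)\le Cn^{-d/2}$. From any starting point, the walk stays in a slab of width $l\ge1$ for $n$ steps with probability at most $Ce^{-cn/l^2}$. If $U=B(z;r)$ with $z\in\Z^d$ and $\rad/2\le r\le\rad$, then $\lambda_U\ge c\rad^{-2}$ and
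\begin{align}
G_U(u,v)&\le C(1+|u-v|)^{2-d}\log N&&\text{for all }u,v,\label{eq:Gupper}\\
G_U(u,v)&\ge cw^2\rad^{-d}&&\text{for }u,v\in B(z;r-w).\label{eq:Glower}
\end{align}
See~\cite[Sections 1.5 and 1.6]{Law91}. To get~\eqref{eq:Glower} from the estimates there, note that $G_U\ge cr^{2-d}$ on $B(z;r/4)\times B(z;r/4)$, and that from $B(z;r-w)$ the walk reaches $B(z;r/4)$ before leaving $U$ with probability at least $cw/r$. Then apply the strong Markov property in each argument of the symmetric function $G_U$.

\section{Existence of a vacant ball}\label{sec:vacant}
Call an $L$-box $K\subset\Lambda$ \emph{sparse} if $|K\cap\Oi|\le\rad^{-1/2}|K|$, and let $W$ be the union of the sparse boxes. Applying~\eqref{eq:poincare} with $T=K\cap\Oi$ in the other boxes of $\Lambda$, we get
\begin{equation}\label{eq:dense}
\|g\|_{W^c}^2\le C\rad\,\Ei(g)\qquad\text{for all $g$ supported in $D$.}
\end{equation}
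Our good event is
\[
\Gi=\{N\lambda+\nu|W|\le\Phi_N+\rad^{d-1/3}\}.
\]

\begin{lemma}\label{lem:almost}
We have $\Q(\Gi^c)\le\exp\{-\frac12\rad^{d-1/3}\}$. On $\Gi$, we have $c\rad^{-2}\le\lambda\le C\rad^{-2}$, and there is $z=z(\Oi)\in\Z^d$ such that $B(z;\rad-w)\subset\Lambda$ and
\begin{gather}
|W\triangle B(z;\rad)|\le C\rad^{d-1/6},\label{eq:symdiff}\\
\sum_{v\in B(z;\rad_--w)}f(v)\ge c\rad^{d/2}.\label{eq:mass}
\end{gather}
\end{lemma}

On $\Gi$, the letter $z$ always denotes this center. The next lemma localizes the eigenvalue, and the third one shows that the ball is vacant.

\begin{lemma}\label{lem:local}
\emph{(i)} For every $\Oi$ and $R\ge2$, there is $y\in\Lambda$ with $\lambda_{D\cap B(y;R)}\le\lambda+CR^{-2}$.

\emph{(ii)} On $\Gi$, we have $\lambda_{D\cap B(z;\rad_+)}\le\lambda+1/N$.
\end{lemma}

\begin{lemma}\label{lem:remove}
Let $\Vi=\Gi\cap\{B(z;\rad_-)\cap\Oi=\emptyset\}$. Then $\Q(\Gi\setminus\Vi)\le\exp\{-\rad^{3/2}\}$.
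\end{lemma}

\subsection{Proof of Lemma~\ref{lem:almost}}
\noindent\textbf{Step 1: The probability of $\Gi$.}
Let $\phi$ be the principal eigenfunction of $\bB(0;\rad)$, extended by zero. For $y\in[0,1)^d$, let $g_y$ be the restriction of $\phi(\cdot+y)$ to $\Z^d$. Then $\int\|g_y\|^2dy=\int\phi^2$ and $\int\Ei(g_y)dy\le\frac1{2d}\int|\nabla\phi|^2$, so $\lambda_{B(0;\rad+\sqrt d)}\le\blam_{\bB(0;\rad)}$. Therefore
\begin{equation}\label{eq:Zlower}
\Zi\ge p^{|B(0;\rad+\sqrt d)|}(1-\blam_{\bB(0;\rad)})^N\ge\exp\{-\Phi_N-C\rad^{d-1}\}.
\end{equation}

An $L$-box has $n=L^d\ge c\rad^{1/2}$ sites. It is sparse with probability at most $p^n\sum_{k\le n/\sqrt\rad}(n/p)^k\le2p^n(n/p)^{n/\sqrt\rad}$. There are at most $|\Lambda|^{v/n}$ ways to choose $v/n$ boxes, so
\[
\P(|W|=v)\le e^{-(1-\gamma)\nu v},\qquad\text{where }\gamma=C\rad^{-1/2}\log N.
\]
Since $\theta^N\le e^{-(1-\gamma)N\lambda}$, summing over $v$ gives
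\[
\E[\theta^N\colon\Gi^c]\le(|\Lambda|+1)\exp\{-(1-\gamma)(\Phi_N+\rad^{d-1/3})\}.
\]
The bound on $\Q(\Gi^c)$ follows from this and~\eqref{eq:Zlower}.

\medskip\noindent\textbf{Step 2: The shape of $W$.}
Assume $\Gi$, so that $\lambda\le C\rad^{-2}$ and $|W|\le C\rad^d$. Let $F\colon\R^d\to[0,\infty)$ be the multilinear interpolation of $f$, and let $\bW=W+[0,1)^d$. On a unit cube, $\partial_iF$ is a convex combination of the increments of $f$ along the $2^{d-1}$ edges in direction $i$, and each weight has integral $2^{1-d}$. Hence $\frac1{2d}\int|\nabla F|^2\le\Ei(f)=\lambda$. The oscillation of $F$ on the cube is at most the sum of the absolute increments along its edges, so $\|F-f([\cdot])\|_{L^2}^2\le C\lambda$. Together with~\eqref{eq:dense}, this yields
\[
\|F\|_{L^2}\ge1-C\rad^{-1},\qquad\|F\|_{L^2(\bW^c)}^2\le C\rad^{-1}.
\]
Set $t=\rad^{-d/2-1/3}$ and $\bOm=\{F>t\}$. Then
\begin{equation}\label{eq:OmW}
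\vol(\bOm\setminus\bW)\le C\rad^{-1}t^{-2}=C\rad^{d-1/3},
\end{equation}
and $\|F\wedge t\|_{L^2}\le t|W|^{1/2}+C\rad^{-1/2}\le C\rad^{-1/3}$. The test function $(F-t)_+$ thus gives $\blam_{\bOm}\le(1+C\rad^{-1/3})\lambda$. By the definition of $\Gi$,
\begin{equation}\label{eq:nearopt}
N\blam_{\bOm}+\nu|W|\le\Phi_N+C\rad^{d-1/3}.
\end{equation}
Comparison with~\eqref{eq:var} shows that $|W|\le\vol(\bOm)+C\rad^{d-1/3}$. In view of~\eqref{eq:OmW} and~\eqref{eq:nearopt}, we obtain
\[
\vol(\bOm\triangle\bW)\le C\rad^{d-1/3},\qquad N\blam_{\bOm}+\nu\vol(\bOm)\le\Phi_N+C\rad^{d-1/3}.
\]

Write $\vol(\bOm)=s\vol(\bB(0;\rad))$ and take the ball $\bB$ from~\eqref{eq:FK}. By scaling,
\[
N\blam_{\bB}+\nu\vol(\bB)=\frac{2s+ds^{-2/d}}{d+2}\,\Phi_N.
\]
The fraction is convex in $s$, with a nondegenerate minimum equal to $1$ at $s=1$. So $|s-1|\le C\rad^{-1/6}$ and $N(\blam_{\bOm}-\blam_{\bB})\le C\rad^{d-1/3}$. It follows that $\lambda\ge\frac12\blam_{\bB}\ge c\rad^{-2}$ and, by~\eqref{eq:FK}, that $\vol(\bOm\triangle\bB)\le C\rad^{d-1/6}$. This proves~\eqref{eq:symdiff} for a lattice point $z$ nearest to the center of $\bB$, since discretizing a ball causes an error $O(\rad^{d-1})$.

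If $B(z;\rad-w)$ were not inside the cube $\Lambda$, then $B(z;\rad)\setminus W$ would have at least $cw^d$ sites, contrary to~\eqref{eq:symdiff}.

\medskip\noindent\textbf{Step 3: The mass of $f$.}
For $n=\lfloor\rad^2\rfloor$, the Cauchy--Schwarz inequality gives
\[
f(u)=\theta^{-n}\sum_vp_n^D(u,v)f(v)\le\theta^{-n}\bP(S_{2n}=0)^{1/2}\le C\rad^{-d/2}.
\]
By~\eqref{eq:dense} and~\eqref{eq:symdiff}, the sum of $f^2$ outside $B(z;\rad_--w)$ is at most $C\rad^{-1}+C\rad^{-d}|W\setminus B(z;\rad_--w)|\le\frac12$. So the sum in~\eqref{eq:mass} is at least $1/(2\max f)\ge c\rad^{d/2}$.\qed

\subsection{Proof of Lemma~\ref{lem:local}}
(i) We may assume $D\ne\emptyset$. For $y\in\Z^d$, let $\chi_y(u)=(R-|u-y|)_+$. The sum $\sum_y\chi_y(u)^2\ge cR^{d+2}$ does not depend on $u$, and $\sum_y(\chi_y(u)-\chi_y(v))^2\le CR^d$ for $u\sim v$. Summing~\eqref{eq:IMS} over $y$, we get
\[
\sum_y\Ei(\chi_yf)\le(\lambda+CR^{-2})\sum_y\|\chi_yf\|^2.
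\]
Hence some $y\in\Z^d$ satisfies the required inequality. Moving $y$ to the nearest point of $\Lambda$ can only enlarge $D\cap B(y;R)$.

\medskip
(ii) Let $l=\lceil\rad^{1-1/(7d)}\rceil$. By~\eqref{eq:symdiff}, the set $W\setminus B(z;\rad)$ occupies at most half of any $l$-box. Apply~\eqref{eq:poincare} in each $l$-box, taking for $T$ the rest of the box, and then apply~\eqref{eq:dense}. For $g$ supported in $D\setminus B(z;\rad)$, this gives
\begin{equation}\label{eq:gap}
\|g\|^2\le Cl^2\Ei(g)+C\|g\|_{W^c}^2\le Cl^2\Ei(g).
\end{equation}

For $k\ge0$, let $M_k$ be the sum of $f^2$ outside $B(z;\rad+kw)$, and let
\[
\chi_k(u)=1\wedge\frac{(|u-z|-\rad-kw-1)_+}{w-1}.
\]
Any edge along which $\chi_k$ varies lies outside $B(z;\rad+kw)$. So the last term in~\eqref{eq:IMS} is at most $w^{-2}M_k$, both for $\chi=\chi_k$ and for $\chi=1-\chi_k$. By~\eqref{eq:gap}, $\|\chi_kf\|^2\le Cl^2(\lambda\|\chi_kf\|^2+w^{-2}M_k)$. As $l^2\lambda\to0$, we conclude that
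\[
M_{k+1}\le\|\chi_kf\|^2\le Cl^2w^{-2}M_k\le\rad^{-1/(4d)}M_k.
\]
Take $k=4d(d+2)$, so that $M_k\le\rad^{-d-2}\le C/N$. The function $(1-\chi_k)f$ is supported in $D\cap B(z;\rad_+)$ and has squared norm at least $1/2$. By~\eqref{eq:IMS}, its Rayleigh quotient is at most $\lambda+2w^{-2}M_k\le\lambda+1/N$.\qed

\subsection{Proof of Lemma~\ref{lem:remove}}
\noindent\textbf{Step 1: The obstacles to be removed.}
Fix an environment in $\Gi\setminus\Vi$. For integers $0\le i\le(\log N)^2-1$, let $n_i=|\Oi\cap B(z;\rad_-+iw)|$. These balls lie in $B(z;\rad-w)\subset\Lambda$. By~\eqref{eq:symdiff} and the definition of $W$, we have $1\le n_i\le C\rad^{d-1/6}$. The sequence cannot double at every step, so $n_i\le2n_{i-1}$ for some $i\ge1$. For the first such $i$, set
\[
U=B(z;\rad_-+iw),\qquad A=\Oi\cap U,\qquad A'=\Oi\cap B(z;\rad_-+(i-1)w),\qquad k=|A|.
\]
Then $k/2\le|A'|\le k\le C\rad^{d-1/6}$.

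\medskip\noindent\textbf{Step 2: The gain in the eigenvalue.}
On $U$ we have $\Li f=\lambda f-\sigma$, where $\sigma=-1_A\Li f\ge0$. Let $\psi=G_U\sigma$ and $g=f+\psi$. Then $g\ge0$ is supported in $D\cup A$, and $\Li g=\lambda f$ on $U$. The maximum principle gives $g\ge\lambda G_Uf$. Since $f$ vanishes on $A'$, it follows from~\eqref{eq:Glower}, \eqref{eq:mass} and $\lambda\ge c\rad^{-2}$ that
\[
\psi\ge c\rad^{-2}\cdot w^2\rad^{-d}\cdot\rad^{d/2}=c\rad^{-d/2}(\log N)^{-6}\qquad\text{on }A'.
\]
On the other hand, $\Ei(\psi)=\langle\sigma,\psi\rangle=\langle\sigma,G_U\sigma\rangle$, and~\eqref{eq:Gupper} implies $G_U1_{A'}\le Ck^{2/d}\log N$. The Cauchy--Schwarz inequality for the positive definite kernel $G_U$ gives
\[
\langle\psi,1_{A'}\rangle^2\le\Ei(\psi)\langle1_{A'},G_U1_{A'}\rangle\le C\Ei(\psi)k^{1+2/d}\log N.
\]
The last two displays show that $\Ei(\psi)\ge c\rad^{-d}k^{1-2/d}(\log N)^{-13}$.

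We now use $g$ as a test function. Expanding the squares,
\[
\Ei(g)-\lambda\|g\|^2=-2\langle\sigma,\psi\rangle+\Ei(\psi)-\lambda\|\psi\|^2\le-\Ei(\psi).
\]
Also $\|g\|^2\le2+2\|\psi\|^2\le2+C\rad^2\Ei(\psi)$, because $\lambda_U\ge c\rad^{-2}$. Therefore
\begin{equation}\label{eq:gain}
\lambda-\lambda_{D\cup A}\ge c\min\{\Ei(\psi),\rad^{-2}\}\ge c\rad^{-d}k^{1-2/d}(\log N)^{-13}.
\end{equation}

\noindent\textbf{Step 3: Counting.}
Since $1\le k\le C\rad^{d-1/6}$, we have $N\rad^{-d}k^{1-2/d}\ge c(\rad^2+k\rad^{1/(3d)})$. Thus~\eqref{eq:gain} implies
\[
\theta^N\le(1-\lambda_{D\cup A})^N\exp\{-\rad^{3/2}-k(\log N)^2\}.
\]
The $\P$-probability of the configuration $D$ in $\Lambda$ is at most $p^{-k}$ times that of $D\cup A$. Given $k$ and $D\cup A$, there are at most $|\Lambda|^k$ possibilities for $D$. Consequently
\[
\E[\theta^N\colon\Gi\setminus\Vi]\le\Zi e^{-\rad^{3/2}}\sum_{k\ge1}\bigl(p^{-1}|\Lambda|e^{-(\log N)^2}\bigr)^k\le\Zi e^{-\rad^{3/2}},
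\]
which is the assertion.\qed

\section{Proof of the lower bound in Theorem~\ref{thm:LDP}}\label{sec:lower}
\begin{proposition}\label{prop:lower}
If $x=x_N\in\Z^d$ satisfies $|x|=o(\rad^d)$, then
\[
\mu_N(S_N=x)\ge\exp\{-I_N(x)-o(\rad+|x|)\}.
\]
\end{proposition}

We first treat the displacements that fit inside the vacant ball.

\begin{lemma}\label{lem:inside}
If $N/2\le n\le N$, $y\in B(0;2\rad_--3w)$ and $|y|_1\equiv n\pmod2$, then $Z_n(y)\ge N^{-C}\Zi$.
\end{lemma}
\begin{proof}
Assume $\Vi$ and let $U=B(z;\rad_-)\subset D$. The points $u=z-[y/2]$ and $u+y$ lie in $B(z;\rad_--w)$. By~\eqref{eq:mass}, so does a point $v$ with $f(v)\ge c\rad^{-d/2}$. By~\eqref{eq:SG}, the terms with $j>N/4$ contribute at most $e^{-c\rad^d}$ to $G_U=\sum_jp_j^U$. Hence~\eqref{eq:Glower} provides $j,j'\le N/4$ such that $p_j^U(u,v)\ge N^{-C}$ and $p_{j'}^U(v,u+y)\ge N^{-C}$.

The number $n-j-j'$ is nonnegative and even, so the spectral decomposition gives $p_{n-j-j'}^D(v,v)\ge f(v)^2\theta^N$. Concatenating the three pieces, we find that $\sum_{a\in\Lambda}p_n^D(a,a+y)\ge N^{-C}\theta^N$ on $\Vi$. Taking expectations and using translation invariance, we get $|\Lambda|Z_n(y)\ge N^{-C}\Zi\,\Q(\Vi)$. Finally, $\Q(\Vi)\ge1/2$ by Lemmas~\ref{lem:almost} and~\ref{lem:remove}.
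\end{proof}

By~\eqref{eq:SG}, $\bP(\tau_\Oi>n)\le|\Lambda|\theta^n$ for $n\le N$. Combining this with the lemma, we have
\begin{equation}\label{eq:compare}
N^{-C}\Zi\le Z_N\le N^C\Zi,\qquad\mu_N(E)\le N^C\Q(E)
\end{equation}
for every event $E$ that depends only on $\Oi$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $y\in B(0;2\rad_--3w)$ with $\beta(x-y)\le I_N(x)+o(\rad)$. Since $Z_n(x)=\bE[p^{|S_{[0,n]}|}\colon S_n=x]$ and the size of the range is subadditive, we have $Z_N(x)\ge Z_{N-n}(y)Z_n(x-y)$. If $Z_n(x-y)>0$, then $N-n$ has the parity of $|y|_1$. Averaging over $n\le N/2$ and using Lemma~\ref{lem:inside} and~\eqref{eq:compare}, we obtain
\[
\mu_N(S_N=x)\ge N^{-C}\sum_{n\le N/2}Z_n(x-y)\ge N^{-C}\bigl(q(x-y)-Z_{\lfloor N/2\rfloor}\bigr).
\]
By~\eqref{eq:beta}, $q(x-y)\ge\exp\{-I_N(x)-o(\rad+|x|)\}$, and this exponent is $o(\rad^d)$. The subtracted term is negligible in comparison. Indeed, $Z_{\lfloor N/2\rfloor}\le|\Lambda|\E[\theta^{N/3}]\le|\Lambda|\Zi^{1/3}$, and $\Zi\le2\E[\theta^N\colon\Gi]\le2e^{-c\rad^d}$ by Lemma~\ref{lem:almost}.
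\end{proof}

\section{Proof of the upper bound in Theorem~\ref{thm:LDP}}\label{sec:upper}
The next bound applies to any two points of the range, with no restriction on their distance.

\begin{proposition}\label{prop:upper}
For all large $N$ and all $x\in\Z^d$,
\[
\mu_N(S_t-S_s=x\text{ for some }s,t\le N)\le\exp\Bigl\{-I_N(x)+C\frac{\rad+|x|}{\log N}\Bigr\}.
\]
\end{proposition}
\begin{proof}
We may assume $2\rad<|x|\le N$. Put $m=(\rad+|x|)/\log N$. For $a\in\Lambda$, let $A_a$ be the event that $S_s=a$ and $S_t=a+x$ for some $s<t\le N$. By reflection symmetry, it is enough to bound $\mu_N(\bigcup_aA_a)$.

Separating $\bB(0;2\rad)$ from the open $\beta$-ball of radius $I_N(x)$ around $x$ by a hyperplane, we find $\xi\in\R^d$ with
\[
\beta^*(\xi)=1,\qquad\langle\xi,x\rangle-2\rad|\xi|=I_N(x).
\]
In particular $c\le|\xi|\le C$. Define the slabs $H_j=\{u\in\Lambda\colon jL\le\langle\xi,u\rangle<(j+1)L\}$ for $j\in\Z$.

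\medskip\noindent\textbf{Step 1: The cost of one slab.}
Let $\theta_0=1-L^{-4}$ and
\[
Y_j=(N+1)\sum_{k=0}^N\theta_0^{-k}\sum_{\substack{u,v\in H_j\\ \langle\xi,v-u\rangle\ge L-2|\xi|}}p_k^{H_j\setminus\Oi}(u,v).
\]
This variable depends only on $\Oi\cap H_j$. For $k\le L^4$, we have $\theta_0^{-k}\le e^2$, and~\eqref{eq:beta} gives
\[
\E\bigl[p_k^{H_j\setminus\Oi}(u,v)\bigr]\le q(v-u)\le e^{-\langle\xi,v-u\rangle}\le Ce^{-L}.
\]
For $k>L^4$, the cost of staying in the slab gives $\theta_0^{-k}p_k^{H_j}(u,v)\le Ce^{2k/L^4-ck/L^2}\le e^{-L}$. Hence
\begin{equation}\label{eq:Y}
\E[Y_j]\le N^Ce^{-L}.
\end{equation}

\noindent\textbf{Step 2: The slab inequality.}
Let $J_a$ be the set of $j$ with $\langle\xi,a\rangle<jL$ and $(j+1)L\le\langle\xi,a+x\rangle$. We claim that for every environment and every $J\subset J_a$,
\begin{equation}\label{eq:slab}
\bP(A_a,\tau_\Oi>N)\le|\Lambda|\,(\theta\vee\theta_0)^N\prod_{j\in J}Y_j.
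\end{equation}

Take a path in the event on the left, and let $j\in J$. After its first visit to $a$, consider the first time at which $\langle\xi,S\rangle\ge(j+1)L$, and the last earlier time at which $\langle\xi,S\rangle<jL$. Strictly between these times, the path stays in $H_j\setminus\Oi$ and $\langle\xi,S\rangle$ increases by at least $L-2|\xi|$. These crossings occupy disjoint time intervals, in increasing order of $j$.

Fix $S_N$ and, for each crossing, its starting time, its duration $k_j$ and its endpoints $u_j,v_j$. The remaining pieces of the path lie in $D$, have prescribed endpoints, and have total duration $N-\sum_jk_j$. By the Markov property and~\eqref{eq:SG}, the paths with these data have probability at most
\[
\theta^{N-\sum_jk_j}\prod_{j\in J}p_{k_j}^{H_j\setminus\Oi}(u_j,v_j)\le(\theta\vee\theta_0)^N\prod_{j\in J}\theta_0^{-k_j}p_{k_j}^{H_j\setminus\Oi}(u_j,v_j).
\]
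There are at most $|\Lambda|$ values of $S_N$ and $N+1$ values of each starting time. Summing over the data proves~\eqref{eq:slab}.

\medskip\noindent\textbf{Step 3: Localizing $\theta$.}
For $y\in\Lambda$, define
\[
\theta(y)=1-\lambda_{D\cap B(y;\rad+m)},\qquad E_y=\{\theta\le\theta(y)+m/N\},\qquad E=\bigcup_{y\in\Lambda}E_y.
\]
If $|x|>\rad^{d-1/2}$, then $m^3/N\ge c\rad^{2d-7/2}(\log N)^{-3}\to\infty$, so $E$ always holds by Lemma~\ref{lem:local}(i). If $|x|\le\rad^{d-1/2}$, we use that $E\supset\Gi$ by Lemma~\ref{lem:local}(ii), and that $\mu_N(\Gi^c)\le N^C\exp\{-\frac12\rad^{d-1/3}\}$ by Lemma~\ref{lem:almost} and~\eqref{eq:compare}. In both cases,
\begin{equation}\label{eq:Ec}
\mu_N(E^c)\le e^{-\beta(x)}\le e^{-I_N(x)}.
\end{equation}

Let $X_y=(\theta(y)\vee\theta_0)^N$. On $E_y$ we have $(\theta\vee\theta_0)^N\le e^{2m}X_y$, since $\theta_0\ge1/2$. Moreover $\E[X_y]\le2\Zi$, since $\theta(y)\le\theta$ and $\theta_0^N\le e^{-N/\rad}\le\Zi$ by~\eqref{eq:Zlower}.

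\medskip\noindent\textbf{Step 4: Independence.}
Fix $a,y\in\Lambda$, and let $J$ consist of those $j\in J_a$ for which $H_j$ does not meet $B(y;\rad+m)$. The values of $\langle\xi,\cdot\rangle$ on this ball lie in an interval of length $2(\rad+m)|\xi|$. Thus
\[
C|x|\ge|J|L\ge\langle\xi,x\rangle-2(\rad+m)|\xi|-4L\ge I_N(x)-Cm.
\]
In particular $|J|\log N\le m$. The variables $X_y$ and $Y_j$, $j\in J$, depend on disjoint sets of sites. By~\eqref{eq:slab} and~\eqref{eq:Y},
\[
\P\otimes\bP(A_a,E_y,\tau_\Oi>N)\le2|\Lambda|e^{2m}\Zi\,(N^Ce^{-L})^{|J|}\le\Zi e^{-I_N(x)+Cm}.
\]
To finish, sum over $a,y\in\Lambda$, divide by $Z_N\ge N^{-C}\Zi$, and add~\eqref{eq:Ec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
Propositions~\ref{prop:lower} and~\ref{prop:upper} give $\log\mu_N(S_N=x_N)=-I_N(x_N)+o(\rad+|x_N|)$ whenever $|x_N|=o(\rad^d)$. It remains to observe that $I_N([\varphi(N)x])=\beta(x)\varphi(N)+O(\rad)$ and $I_N([\rad x])=\rad\dist_\beta(x,\bB(0;2))+O(1)$.
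\end{proof}

\section{Proof of Theorem~\ref{thm:confine}}\label{sec:drift}
Let $M_N(h)=\int e^{\langle h,S_N\rangle}d\mu_N$, so that $d\mu_N^h=M_N(h)^{-1}e^{\langle h,S_N\rangle}d\mu_N$.

\begin{lemma}\label{lem:holder}
If $\beta^*(h)<1$, then $M_N(h)=e^{2|h|\rad+o(\rad)}$. Moreover, there is $\alpha=\alpha(h)>0$ such that, uniformly over all events $A$,
\begin{equation}\label{eq:holder}
\mu_N^h(A)\le e^{o(\rad)}\mu_N(A)^\alpha.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $h\ne0$. The lower bound on $M_N(h)$ follows from Proposition~\ref{prop:lower} with $x=2\rad\be_h+O(1)$. For the upper bound, write any $x$ as a point of $\bB(0;2\rad)$ plus a vector of $\beta$-norm $I_N(x)$. This shows that $\langle h,x\rangle\le2|h|\rad+\beta^*(h)I_N(x)$ and $|x|\le2\rad+CI_N(x)$. By Proposition~\ref{prop:upper},
\[
e^{\langle h,x\rangle}\mu_N(S_N=x)\le\exp\Bigl\{2|h|\rad+\frac{C\rad}{\log N}-\Bigl(1-\beta^*(h)-\frac C{\log N}\Bigr)I_N(x)\Bigr\}.
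\]
Summing over $x\in\Lambda$ proves the first assertion.

Now choose $r>1$ with $\beta^*(rh)<1$. H\"older's inequality and the first assertion, applied to $h$ and $rh$, give
\[
\mu_N^h(A)\le\frac{M_N(rh)^{1/r}}{M_N(h)}\,\mu_N(A)^{1-1/r}=e^{o(\rad)}\mu_N(A)^{1-1/r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:confine}]
The definition of $\mu_N^h$ has the following immediate consequence.
\begin{itemize}
\item[($*$)] Under $\mu_N^h$ and given $S$, the sites outside $S_{[0,N]}$ are obstacles independently, each with probability $1-p$.
\end{itemize}
Fix $\epsilon\in(0,1/49)$. We claim that the following hold with $\mu_N^h$-probability tending to one:
\begin{enumerate}
\item[(a)] $\Vi$ occurs, so that $B(z;\rad_-)$ is vacant;
\item[(b)] at most $\rad$ sites of $B(z;\rad_-)$ lie outside $S_{[0,N]}$;
\item[(c)] the Euclidean diameter of $S_{[0,N]}$ is at most $(2+\epsilon)\rad$;
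\item[(d)] $\langle\be_h,S_N\rangle\ge(2-\epsilon)\rad$.
\end{enumerate}
Under $\mu_N$, (a) fails with probability at most $N^Ce^{-\rad^{3/2}}$, by Lemmas~\ref{lem:almost} and~\ref{lem:remove} and~\eqref{eq:compare}. Under $\mu_N$, (c) fails with probability at most $e^{-c\epsilon\rad}$, by Proposition~\ref{prop:upper} and the bound $I_N(x)\ge c\epsilon(\rad+|x|)$ for $|x|>(2+\epsilon)\rad$. So~\eqref{eq:holder} gives (a) and (c). By ($*$), the $\mu_N^h$-probability that some ball $B(y;\rad_-)$ with $y\in\Lambda$ is vacant and has more than $\rad$ unvisited sites is at most $|\Lambda|p^\rad$. This gives (b). Finally, (d) fails with probability at most $e^{(2-\epsilon)|h|\rad}/M_N(h)$, which tends to zero.

Assume (a)--(d). From (c) and (d),
\begin{equation}\label{eq:endpoint}
|S_N-2\rad\be_h|^2\le\bigl((2+\epsilon)^2-4(2-\epsilon)+4\bigr)\rad^2\le9\epsilon\rad^2.
\end{equation}
As $\epsilon$ is arbitrary, this proves the convergence of $S_N/\rad$.

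By (b), every point of $\bB(z;\rad_-)$ is within distance $C\rad^{1/d}$ of the range. For $u\in S_{[0,N]}$, apply this to a point of the ball farthest from $u$. Then (c) gives $|u-z|+\rad_--C\rad^{1/d}\le(2+\epsilon)\rad$, and hence
\begin{equation}\label{eq:contained}
S_{[0,N]}\subset B(z;(1+2\epsilon)\rad).
\end{equation}
This ball contains $0$ and $S_N$, and $|S_N|\ge(2-\epsilon)\rad$. By the parallelogram law,
\[
|z-\tfrac12S_N|^2=\tfrac12|z|^2+\tfrac12|z-S_N|^2-\tfrac14|S_N|^2\le9\epsilon\rad^2.
\]
With~\eqref{eq:endpoint}, we get $|z-\rad\be_h|\le5\sqrt\epsilon\rad$. Thus, with probability tending to one, the range lies in $B(\rad\be_h;(1+7\sqrt\epsilon)\rad)$, and the deterministic ball $K=B(\rad\be_h;(1-7\sqrt\epsilon)\rad)$ is vacant. Using ($*$) once more,
\begin{equation}\label{eq:cover}
(1-p)\,\mu_N^h(K\not\subset S_{[0,N]})\le\mu_N^h(K\cap\Oi\ne\emptyset)\to0.
\end{equation}
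Since $\epsilon$ is arbitrarily small,~\eqref{eq:confine} follows.
\end{proof}

\begin{remark}\label{rem:unbiased}
For $h=0$, statements (a)--(c) and~\eqref{eq:contained} still hold with probability tending to one. Let $\hat z$ be the center of the smallest Euclidean ball containing $S_{[0,N]}$. Its radius is at most $(1+2\epsilon)\rad$, so (b) forces $|\hat z-z|\le3\epsilon\rad$. Hence $K=B(\hat z;(1-4\epsilon)\rad)$ is vacant. Since $K$ is determined by $S$, the bound~\eqref{eq:cover} applies to it. This recovers the unbiased shape theorem of~\cite{Bol94,BC21,DFSX20a}: for every $\epsilon>0$,
\[
\lim_{N\to\infty}\mu_N\bigl(B(z;(1-\epsilon)\rad)\subset S_{[0,N]}\subset B(z;(1+\epsilon)\rad)\bigr)=1.
\]
\end{remark}

\end{document}
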